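\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Kcb}{K_{\mathrm{cb}}}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Pseudospectra and a logarithmic Kreiss theorem]{Numerical ranges, pseudospectra and a logarithmic Kreiss theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $N\times N$ matrix, let $\Omega$ be a compact convex domain containing its numerical range, and let $\delta(z)$ be the distance from $z$ to $\partial\Omega$. We prove that the set of points of $\Omega$ at which $\|(z-A)^{-1}\|\ge 1/(\epsilon\delta(z))$ is a complete $K$-spectral set for $A$, with $K=O(\epsilon^{-2}\log N)$. This set may have any number of components and holes. We also prove that the Kreiss constant of an arbitrary compact set $E$ controls the complete spectral constant of the set $\{z\in\Omega:\dist(z,E)\le\epsilon\delta(z)\}$, up to the same factor. Thus resolvent norms determine the spectral sets of a matrix, up to a hyperbolic neighbourhood and a logarithm of the dimension. We show that the exponents of $\epsilon$ and of $\log N$ are both optimal. The main tool is an estimate for Hilbert space operators which contains Crouzeix's inequality and localizes the Cauchy integral bound.
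\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral sets and the numerical range}
Let $A$ be an $N\times N$ matrix and let $E\subset\CC$ be a compact set containing its spectrum $\sigma(A)$. The \textit{spectral constant} $K(E)$ is the least $K\in[1,\infty]$ such that
\[
\|f(A)\|\le K\|f\|_E
\]
for all functions $f$ holomorphic near $E$. Allowing matrix-valued $f$ of every size defines the \textit{complete spectral constant} $\Kcb(E)$. In order to estimate functions of $A$, one wants a set which is as small as possible, which is easy to compute, and whose spectral constant is moderate.

The standard choice is the \textit{numerical range}
\[
W(A):=\{\langle Ax,x\rangle:\|x\|=1\}.
\]
Delyon and Delyon \cite{DD99} used the double-layer potential to bound its spectral constant in terms of its shape. Crouzeix \cite{Cr07} found the universal bound $11.08$, which Crouzeix and Palencia \cite{CP17} lowered to $1+\sqrt2$. Malman, Mashreghi, O'Loughlin and Ransford \cite{MMOR} obtained a strict improvement for every fixed shape, by means of their analytic configuration constant. The optimal bound $2$ has now been proved by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}, and in complete form by OpenAI \cite{OAI}. That is,
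\begin{equation}\label{E:Crouzeix}
\|F(T)\|\le 2\|F\|_{W(T)}
\end{equation}
for every bounded operator $T$ on a Hilbert space and every matrix-valued polynomial $F$.

This settles the constant, but the set is often too large. Being convex, $W(A)$ sees no gaps in the spectrum. So \eqref{E:Crouzeix} says nothing about spectral projections, about the conditioning of eigenvectors, or about the convergence of GMRES when $0\in W(A)$. The purpose of this article is to determine how much of $W(A)$ can be discarded.

\subsection{Resolvent bounds}

\subsubsection{The Kreiss constant}
Write $R(z):=(z-A)^{-1}$. The \textit{Kreiss constant} of $E$ is
\[
\kappa(E):=\sup_{z\notin E}\ \dist(z,E)\,\|R(z)\|.
\]
Testing on the functions $\zeta\mapsto(z-\zeta)^{-1}$ gives
\begin{equation}\label{E:trivial}
1\le\kappa(E)\le K(E)\le\Kcb(E).
\end{equation}
Known converses lose a power of the dimension. If $E$ is the closed unit disk, then the Kreiss matrix theorem, in the form due to Spijker \cite{Sp91}, states that $\|A^n\|\le eN\kappa(E)$. Vitse \cite{Vi05} extended the linear bound to all bounded holomorphic functions, and Toh and Trefethen \cite{TT99} treated Faber polynomials of more general domains. The exponent of $N$ cannot be lowered \cite{STW03}. It is also known that matrices with identical resolvent norms can have very different values of $\|f(A)\|$, see \cite{Ra07}.

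\subsubsection{Integral estimates}
The usual way to pass from the resolvent to $f(A)$ is the Cauchy estimate
\begin{equation}\label{E:Cauchy}
\|f(A)\|\le\frac{\|f\|_\Gamma}{2\pi}\int_\Gamma\|R(z)\|\,|dz|,
\end{equation}
where $\Gamma$ is typically the boundary of a pseudospectrum $\{z:\|R(z)\|\ge1/\epsilon\}$, see \cite{TE05}. Crouzeix and Greenbaum \cite{CG19,CG26} and Greenbaum and Wellen \cite{GW} replaced the resolvent norm by the negative part of the operator-valued double-layer potential, and applied this to numerical ranges with disks removed. Putinar and Tsikalas \cite{PT} obtained complete bounds for intersections of two disks, and for Jordan domains on which that potential is bounded below. In the integral estimates, the contributions of different parts of the boundary are added, so the bound grows with the number of components and holes. The main point below is that, near $\partial W(A)$, distant contributions need not be added.

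\subsection{Main results}
From now on, $\Omega$ is a compact convex set with non-empty interior $\Omega^o$, such that $W(A)\subset\Omega$. We put
\[
\delta(z):=\dist(z,\partial\Omega),\quad z\in\Omega.
\]
The results are strongest for $\Omega=W(A)$. This choice is available unless $W(A)$ has empty interior, in which case $A$ is normal.

\subsubsection{Relative pseudospectra}
Let $s(z)$ be the least singular value of $z-A$, so that $s(z)=1/\|R(z)\|$ off the spectrum. We define the \textit{relative pseudospectrum}
\[
\Lambda_\epsilon:=\{z\in\Omega:s(z)\le\epsilon\,\delta(z)\}.
\]
These sets decrease to $\sigma(A)$ as $\epsilon\to0$. They are contained in $\Omega$, and they meet $\partial\Omega$ only at eigenvalues.

\begin{theorem}\label{T:pseudo}
There is an absolute constant $C$ such that, for every $N\times N$ matrix $A$ and every $0<\epsilon\le1$,
\[
\Kcb(\Lambda_\epsilon)\le C\,\epsilon^{-2}\log(4N).
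\]
\end{theorem}

The estimate \eqref{E:Cauchy} cannot give this, even for normal matrices. Suppose that $\Omega$ is the closed unit disk and that $A$ is diagonal with eigenvalues $(1-N^{-2})e^{2\pi ik/N}$. For large $N$ these eigenvalues lie in different components of $\Lambda_{1/2}$, and then every contour in $\Lambda_{1/2}$ yields a constant of at least $N$.

\subsubsection{A logarithmic Kreiss theorem}
For a compact set $E\supset\sigma(A)$, let
\[
E_\epsilon:=\{z\in\Omega:\dist(z,E)\le\epsilon\,\delta(z)\}.
\]
For small $\epsilon$, this is essentially the $\epsilon$-neighbourhood of $E\cap\Omega$ in the hyperbolic metric of $\Omega^o$. Its Euclidean width tends to zero at $\partial\Omega$. After this enlargement, the inequalities \eqref{E:trivial} can be reversed with only a logarithmic loss, and with no assumption on the geometry of $E$.

\begin{theorem}\label{T:Kreiss}
For every $N\times N$ matrix $A$, every compact set $E\supset\sigma(A)$ and every $0<\epsilon\le1$,
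\[
\Kcb(E_\epsilon)\le C\,\epsilon^{-2}\,\kappa(E)\log(4N).
\]
\end{theorem}

The proofs give $C=4000$ in both theorems. We have not tried to optimize this number.

Since $\dist(z,E)\le\kappa(E)s(z)$, every set $E$ with $K(E)\le K$ satisfies
\begin{equation}\label{E:minimal}
\Lambda_{\epsilon/K}\subset\Lambda_{\epsilon/\kappa(E)}\subset E_\epsilon.
\end{equation}
So each hyperbolic neighbourhood of a $K$-spectral set contains a relative pseudospectrum, whose spectral constant is in turn bounded by Theorem~\ref{T:pseudo}. In this sense the sets $\Lambda_\epsilon$ are the smallest spectral sets of $A$. Further consequences appear in Section~\ref{S:appl}.

\subsubsection{Sharpness}
Neither the logarithm nor the exponent of $\epsilon$ is an artefact of the proof.

\begin{theorem}\label{T:sharp}
For each $\gamma\in(0,1)$ there are constants $c_\gamma,\kappa_\gamma>0$ for which the following statements hold, with $\Omega=W(A)$.
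\begin{enumerate}[(i)]
\item For every large $N$ there are an $N\times N$ matrix $A$ and a set $E$ with $\kappa(E)\le\kappa_\gamma$ and
\[
K(E_{1/2})\ge c_\gamma(\log N)^\gamma.
\]
\item For every small $\epsilon$ there are a matrix $A$ of order at most $\epsilon^{-2}$ and a set $E$ with $\kappa(E)\le\kappa_\gamma$ and
\[
K(E_\epsilon)\ge c_\gamma\,\epsilon^{-2\gamma}.
\]
\end{enumerate}
Moreover, there is an absolute constant $q$ such that, for every large $N$, the ratio $K(E_{1/2})/\kappa(E)$ can exceed $\log N/(\log\log N)^q$.
\end{theorem}

By \eqref{E:minimal}, the same examples show that both exponents in Theorem~\ref{T:pseudo} are optimal.

\subsubsection{A weighted Cauchy estimate}
The upper bounds come from an estimate which does not involve the dimension. For $w\in\Omega^o$, let $\phi_w$ be a conformal mapping of $\Omega^o$ onto the unit disk $\DD$ with $\phi_w(w)=0$. For a positive measure $\nu$ on $\Omega^o$, put
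\[
\beta(\nu):=\sup_{w\in\Omega^o}\int_{\Omega^o}\bigl(1-|\phi_w|^2\bigr)\,d\nu.
\]
This is a conformally invariant Carleson norm. It can be finite when the total mass of $\nu$ is infinite.

\begin{theorem}\label{T:weighted}
Let $T$ be an operator on a Hilbert space $\HH$ with $W(T)\subset\Omega$ and $\sigma(T)\subset\Omega^o$. Let $\chi:\CC\to[0,1]$ be a Lipschitz function equal to $1$ near $\sigma(T)$, and define a measure on $\Omega^o$ by
\[
d\nu(z):=|\nabla\chi(z)|\Bigl(\|(z-T)^{-1}\|+\frac1{\delta(z)}\Bigr)\,dm(z),
\]
where $m$ is area measure. Then, for every matrix-valued function $F$ holomorphic near $X:=\Omega\cap\supp\chi$,
\[
\|F(T)\|\le\bigl(2+7\beta(\nu)\bigr)\|F\|_X.
\]
\end{theorem}

The choice $\chi\equiv1$ returns \eqref{E:Crouzeix}, which is an ingredient of the proof. Using instead the complete bound of \cite{Cr07} would change only the numerical constants in our results.

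The other ingredients are classical. Correcting a cut-off function by solving a $\bar\partial$-equation with Carleson data is the method of the corona theorem (see \cite[Chapter VIII]{Ga07}), and we use the explicit solution of Jones \cite{Jo83}. Related methods have been applied to contractions whose resolvent grows linearly near the spectrum, see \cite{BN99} and the counterexample in \cite{KT01}. The reason that no geometric hypothesis is needed for matrices is Lemma~\ref{L:Carleson}: the whole region on which the resolvent can be large has Carleson norm $O(\log N)$.

\subsubsection{An open question}
In Theorem~\ref{T:sharp}, the constant $\kappa_\gamma$ grows as $\gamma\to1$. We have not determined the exact growth when the Kreiss constant is held fixed.

\begin{question*}
Given $\kappa_0$ and $\epsilon$, is there an exponent $\gamma<1$ such that $\Kcb(E_\epsilon)=O((\log N)^\gamma)$ whenever $\kappa(E)\le\kappa_0$?
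\end{question*}

\subsection{Notations}
For a matrix-valued function $F$, we write $\|F\|_X$ for the supremum over $X$ of its operator norm. If $F=(f_{ij})$, then $F(T)$ is the block operator $(f_{ij}(T))$, with entries given by the Riesz--Dunford calculus. For real-valued $\chi$ we have $|\bar\partial\chi|=|\nabla\chi|/2$. The Euclidean norm of a vector $v\in\CC^L$ is denoted by $|v|$.

\section{The weighted Cauchy estimate}\label{S:weighted}

Throughout this section, $T$ is as in Theorem~\ref{T:weighted}. We will split $F$ into a function holomorphic in all of $\Omega^o$ and an integral of resolvents. Each resolvent will be multiplied on both sides by a function which localizes it.

\subsection{Square functions}
If $G$ is a bounded holomorphic function on $\Omega^o$ with values in rectangular matrices, then
\begin{equation}\label{E:Hinf}
\|G(T)\|\le2\|G\|_{\Omega^o}.
\end{equation}
Indeed, fix $z_0\in\Omega^o$. For $r<1$, the function $G(z_0+r(z-z_0))$ is a uniform limit of polynomials on $\Omega$, by Runge's theorem. Apply \eqref{E:Crouzeix} and let $r\to1$.

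\begin{lemma}\label{L:square}
Let $\nu$ be a $\sigma$-finite Borel measure on $\Omega^o$. Let $g_\zeta(z)$ be jointly measurable and holomorphic in $z\in\Omega^o$, and suppose that
\[
\int|g_\zeta(z)|^2\,d\nu(\zeta)\le Q,\quad z\in\Omega^o.
\]
Then, for every $x\in\HH$,
\[
\int\|g_\zeta(T)x\|^2\,d\nu(\zeta)\le4Q\|x\|^2,\qquad
\int\|g_\zeta(T)^*x\|^2\,d\nu(\zeta)\le4Q\|x\|^2.
\]
\end{lemma}

\begin{proof}
Let $(\eta_i)$ be an orthonormal basis of $L^2(\nu)$, and set
\[
c_i(z):=\int g_\zeta(z)\overline{\eta_i(\zeta)}\,d\nu(\zeta).
\]
These functions are holomorphic, by the theorems of Fubini and Morera, and $\sum_i|c_i|^2\le Q$. Applying \eqref{E:Hinf} to finite columns and rows of them gives
\[
\sum_i\|c_i(T)x\|^2\le4Q\|x\|^2,\qquad\sum_i\|c_i(T)^*x\|^2\le4Q\|x\|^2.
\]
Now write $g_\zeta(T)$ as an integral over a fixed contour around $\sigma(T)$. This shows that $\zeta\mapsto g_\zeta(T)x$ belongs to $L^2(\nu;\HH)$, with coefficients $c_i(T)x$ relative to $(\eta_i)$. Likewise, $\zeta\mapsto g_\zeta(T)^*x$ has coefficients $c_i(T)^*x$ relative to $(\overline{\eta_i})$. Parseval's identity finishes the proof.
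\end{proof}

\subsection{The functions of Jones}
The next construction is that of Jones \cite{Jo83}, in the form usually attributed to Vinogradov (see \cite{Ni02}). We include the proof in order to have the constants.

\begin{lemma}\label{L:Jones}
Let $\nu$ be an absolutely continuous positive measure on $\Omega^o$ with $0<\beta:=\beta(\nu)<\infty$. There is a jointly measurable function $g_\zeta(z)$, holomorphic in $z\in\Omega^o$, such that
\[
g_\zeta(\zeta)=1,\qquad|g_\zeta(z)|^2\le4e,\qquad\int|g_\zeta(z)|^2\,d\nu(\zeta)\le2e\beta.
\]
\end{lemma}

\begin{proof}
The statement is conformally invariant, so we work in $\DD$. There,
\[
\int\frac{(1-|w|^2)(1-|t|^2)}{|1-\bar tw|^2}\,d\nu(t)\le\beta,\quad w\in\DD.
\]
Define
\begin{align*}
V_\zeta(z)&:=\int_{|t|\ge|\zeta|}\frac{1+\bar tz}{1-\bar tz}\,(1-|t|^2)\,d\nu(t),\\
g_\zeta(z)&:=\frac{1-|\zeta|^2}{1-\bar\zeta z}\,\exp\Bigl(\frac{V_\zeta(\zeta)-V_\zeta(z)}{4\beta}\Bigr).
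\end{align*}
Then $g_\zeta(\zeta)=1$, and
\[
\Re V_\zeta(z)=\int_{|t|\ge|\zeta|}\frac{(1-|tz|^2)(1-|t|^2)}{|1-\bar tz|^2}\,d\nu(t).
\]
If $|t|\ge|\zeta|$, then $1-|t\zeta|^2\le2(1-|\zeta|^2)$. Hence $\Re V_\zeta(\zeta)\le2\beta$.

Fix $z$, and put
\[
a(t):=\frac{(1-|t|^2)^2}{|1-\bar tz|^2},\qquad\tau(r):=\int_{|t|\ge r}a\,d\nu.
\]
We have $\Re V_\zeta(z)\ge\tau(|\zeta|)$, and therefore
\[
|g_\zeta(z)|^2\le e\,a(\zeta)\,e^{-\tau(|\zeta|)/(2\beta)}\le4e.
\]
The function $\tau$ is finite and continuous, so the map $\zeta\mapsto\tau(|\zeta|)$ carries $a\,d\nu$ to Lebesgue measure on $[0,\tau(0)]$. Consequently
\[
\int|g_\zeta(z)|^2\,d\nu(\zeta)\le e\int_0^\infty e^{-u/(2\beta)}\,du=2e\beta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:weighted}}
Put $\beta:=\beta(\nu)$. If $\beta=0$, then $\chi\equiv1$ on $\Omega$ and \eqref{E:Hinf} applies. So we may assume that $0<\beta<\infty$ and $\|F\|_X\le1$. Take $g_\zeta$ from Lemma~\ref{L:Jones}, and define
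\[
F_1(z):=\frac1\pi\int_{\Omega^o}\bar\partial\chi(\zeta)\,F(\zeta)\,\frac{g_\zeta(z)^2}{z-\zeta}\,dm(\zeta),\quad z\in\Omega^o.
\]
Here $\chi F$ and $\bar\partial\chi\cdot F$ are understood to vanish off $X$.

The function $(g_\zeta(z)^2-1)/(z-\zeta)$ is holomorphic and locally bounded in $z$, uniformly in $\zeta$. Thus $F_1$ differs by a holomorphic function from the Cauchy transform of the bounded function $\bar\partial\chi\cdot F$. It follows that $F_1$ is continuous, and that $\bar\partial F_1=\bar\partial(\chi F)$ in the sense of distributions. By Weyl's lemma,
\[
F_0:=\chi F-F_1
\]
is holomorphic in $\Omega^o$.

We estimate $F_1(z)$ as $z$ approaches $\partial\Omega$. The part of the integral on which $|z-\zeta|\ge\delta(\zeta)/2$ has norm at most
\[
\frac1\pi\int\frac{|\nabla\chi(\zeta)|}{\delta(\zeta)}\,|g_\zeta(z)|^2\,dm(\zeta)\le\frac{2e\beta}\pi.
\]
On the remaining part we have $\delta(\zeta)<2\delta(z)$, and so $|z-\zeta|<\delta(z)$. Since $\nabla\chi$ and $g_\zeta$ are bounded, that part is $O(\delta(z))$. The maximum principle now gives $\|F_0\|_{\Omega^o}\le1+2e\beta/\pi$, and by \eqref{E:Hinf},
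\begin{equation}\label{E:F0}
\|F_0(T)\|\le2+\frac{4e\beta}\pi.
\end{equation}

Near $\sigma(T)$ we have $\chi=1$, so there $F_1$ is holomorphic and $F=F_0+F_1$. By Fubini's theorem,
\[
F_1(T)=-\frac1\pi\int\bar\partial\chi(\zeta)\,F(\zeta)\otimes g_\zeta(T)(\zeta-T)^{-1}g_\zeta(T)\,dm(\zeta).
\]
For unit vectors $x$ and $y$, it follows that
\[
|\langle F_1(T)x,y\rangle|\le\frac1{2\pi}\int\|(I\otimes g_\zeta(T))x\|\,\|(I\otimes g_\zeta(T)^*)y\|\,d\nu(\zeta).
\]
We use the Cauchy--Schwarz inequality, and apply Lemma~\ref{L:square} with $Q=2e\beta$ to each component of $x$ and $y$. The result is $\|F_1(T)\|\le4e\beta/\pi$. Adding this to \eqref{E:F0} proves the theorem, since $8e/\pi<7$.\qed

\section{Proofs of Theorems 1 and 2}\label{S:proofs}

\subsection{The Blaschke product of a matrix}
In this subsection we assume that $\sigma(A)\subset\Omega^o$. Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $A$, repeated according to algebraic multiplicity, and put
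\[
\Theta:=\phi_{\lambda_1}\cdots\phi_{\lambda_N},\qquad Z:=\{z\in\Omega^o:|\Theta(z)|\le1/2\}.
\]
The set $Z$ is compact, and $\Theta(A)=0$ by the Cayley--Hamilton theorem. A standard interpolation argument shows that the resolvent can be large only where $\Theta$ is small.

\begin{lemma}\label{L:resolvent}
For $z\in\Omega^o\setminus\sigma(A)$, we have
\[
\|R(z)\|\le\frac2{\delta(z)}\Bigl(1+\frac1{|\Theta(z)|}\Bigr).
\]
\end{lemma}

\begin{proof}
The function
\[
G(\zeta):=\frac{1-\Theta(\zeta)/\Theta(z)}{z-\zeta}
\]
is holomorphic in $\Omega^o$, and $G(A)=R(z)$. By the maximum principle, $|G|\le(1+1/|\Theta(z)|)/\delta(z)$. Now apply \eqref{E:Hinf}.
\end{proof}

The hyperbolic area of $Z$ may be of order $N$. Its Carleson norm is much smaller.

\begin{lemma}\label{L:Carleson}
For every $w\in\Omega^o$, we have
\[
\int_Z\bigl(1-|\phi_w|^2\bigr)\frac{dm}{\delta^2}\le4\pi\log(4N).
\]
\end{lemma}

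\begin{proof}
A normalized convex univalent function covers the disk of radius $1/2$. Hence
\[
\frac1\delta\le\frac{2|\phi_w'|}{1-|\phi_w|^2}.
\]
For $0<t<1$, let $\ell(t)$ be the proportion of the circle of radius $r=\sqrt{1-t}$ which lies in $\phi_w(Z)$. After a change of variables, the integral in the statement is at most
\[
4\int_{\phi_w(Z)}\frac{dm(\zeta)}{1-|\zeta|^2}=4\pi\int_0^1\ell(t)\,\frac{dt}t.
\]

The function $\Theta\circ\phi_w^{-1}$ is a Blaschke product of degree $N$, with zeros $a_1,\dots,a_N$, say. By Jensen's formula, the mean of the non-negative function $-\log|\Theta\circ\phi_w^{-1}|$ over the circle of radius $r$ is
\[
\sum_{j=1}^N\log\frac1{\max(r,|a_j|)}\le\frac N2\log\frac1{1-t}.
\]
For $t\le1/2$, the right-hand side is at most $Nt\log2$. Since the function is at least $\log2$ on $\phi_w(Z)$, we obtain $\ell(t)\le Nt$ for these $t$. Therefore
\[
\int_0^1\ell(t)\,\frac{dt}t\le\int_0^{1/(2N)}N\,dt+\int_{1/(2N)}^1\frac{dt}t=\frac12+\log(2N)\le\log(4N).\qedhere
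\]
\end{proof}

\subsection{Completing the proofs}
Both theorems are special cases of the following statement.

\begin{proposition}\label{P:main}
Let $d:\CC\to[0,\infty)$ be $1$-Lipschitz, let $\kappa\ge1$, and suppose that $d(z)\|R(z)\|\le\kappa$ for all $z\notin\sigma(A)$. Then, for $0<\epsilon\le1$, the set
\[
Y:=\{z\in\Omega:d(z)\le\epsilon\delta(z)\}
\]
contains $\sigma(A)$ and satisfies $\Kcb(Y)\le4000\,\kappa\,\epsilon^{-2}\log(4N)$.
\end{proposition}

\begin{proof}
The hypothesis forces $d=0$ on $\sigma(A)$, so $\sigma(A)\subset Y$.

We first remove the eigenvalues on $\partial\Omega$. Suppose that $Ax=\lambda x$ with $\lambda\in\partial\Omega$. By convexity, there is a unimodular $\alpha$ such that the Hermitian part of $\alpha(A-\lambda)$ is positive semidefinite. Its quadratic form vanishes at $x$, so it annihilates $x$, and hence $A^*x=\bar\lambda x$. Repeating this, we write $A$ as an orthogonal sum of a normal matrix and a matrix with spectrum in $\Omega^o$. The normal summand satisfies the required estimate with constant $1$, and the other summand inherits the hypotheses. So we may assume that $\sigma(A)\subset\Omega^o$.

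Let $h$ be the continuous function which equals $1$ on $[0,1/2]$, is affine on $[1/2,1]$ and vanishes on $[1,\infty)$. On $\Omega^o$, define
\[
\chi_1:=h\Bigl(\frac d{\epsilon\delta}\Bigr),\qquad\chi_2:=h(2|\Theta|),\qquad\chi:=\min(\chi_1,\chi_2),
\]
and extend $\chi$ by zero. Then $\chi$ is supported in the compact subset $Y\cap Z$ of $\Omega^o$, is Lipschitz, and equals $1$ near $\sigma(A)$. Almost everywhere on $Z$, its gradient equals $\nabla\chi_1$ or $\nabla\chi_2$.

Where $\nabla\chi_1\ne0$ we have $\epsilon\delta/2\le d\le\epsilon\delta$. There,
\[
|\nabla\chi_1|\le\frac2\epsilon\Bigl(\frac1\delta+\frac d{\delta^2}\Bigr)\le\frac4{\epsilon\delta},\qquad\|R\|\le\frac{2\kappa}{\epsilon\delta}.
\]
Where $\nabla\chi_2\ne0$ we have $|\Theta|\ge1/4$. There, by Cauchy's inequality and Lemma~\ref{L:resolvent},
\[
|\nabla\chi_2|\le4|\Theta'|\le\frac4\delta,\qquad\|R\|\le\frac{10}\delta.
\]
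In either case,
\[
|\nabla\chi|\Bigl(\|R\|+\frac1\delta\Bigr)\le\frac{44\kappa}{\epsilon^2\delta^2}.
\]
By Lemma~\ref{L:Carleson}, the measure in Theorem~\ref{T:weighted} thus satisfies
\[
\beta(\nu)\le176\pi\,\kappa\,\epsilon^{-2}\log(4N).
\]
That theorem gives the result, because $2+7\cdot176\pi<4000$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:pseudo} and~\ref{T:Kreiss}]
For Theorem~\ref{T:pseudo}, take $\kappa=1$ and $d(z)=s(z)=\min_{\|x\|=1}\|(z-A)x\|$. For Theorem~\ref{T:Kreiss}, take $\kappa=\kappa(E)$ and $d(z)=\dist(z,E)$. Both choices of $d$ are $1$-Lipschitz.
\end{proof}

\section{Examples}\label{S:examples}

In this section we prove Theorem~\ref{T:sharp}. Conditional bases have been a source of examples of this kind since McCarthy and Schwartz \cite{MS65}. Part (i) needs an additional idea, because the spectrum has to approach the boundary of the numerical range at many different scales. We achieve this with a cyclic shift whose fibres carry slowly varying inner products.

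Fix $\gamma\in(0,1)$, put $b:=1/(1-\gamma)$, and let $L\ge b$ be an integer. We write $x\lesssim y$ if $x\le Cb^py$ with absolute constants $C$ and $p$. We write $x\approx y$ if also $y\lesssim x$.

\subsection{A conditional basis}
Let $e_1,\dots,e_L$ be the standard basis of $\CC^L$. Let $P_j$ be the projection onto the first $j$ coordinates, with $P_0=0$, and let $J:=\diag((-1)^k)$. The next lemma is the argument of Helson and Szeg\H{o} \cite{HS60}, applied to a particular weight.

\begin{lemma}\label{L:basis}
There is a Hilbert norm $\|v\|_0=\langle Bv,v\rangle^{1/2}$ on $\CC^L$ for which
\[
\|e_k\|_0=1,\qquad\|P_j\|\le b,\qquad\|J\|\gtrsim L^\gamma.
\]
\end{lemma}

\begin{proof}
Identify $e_k$ with $e^{ik\theta}$, and use the norm of $L^2(\omega\,d\theta)$, where $\omega(\theta):=|\tan(\theta/2)|^\gamma$. Multiplying this norm by a constant makes $\|e_k\|_0=1$, and does not affect operator norms.

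The function $H(z):=((1-z)/(1+z))^\gamma$ belongs to the Hardy space $H^1$, and its boundary values are $\omega e^{\pm i\gamma\pi/2}$. Let $u=P_ju$ and $P_jv=0$. Then $v\bar u$ is an analytic polynomial vanishing at the origin, so $\int v\bar uH\,d\theta=0$. Since
\[
|\omega-\cos(\gamma\pi/2)H|=\sin(\gamma\pi/2)\,\omega,
\]
the inner product of $u$ and $v$ has modulus at most $\sin(\gamma\pi/2)\|u\|_0\|v\|_0$. Hence $\|P_j\|\le1/\cos(\gamma\pi/2)\le b$.

Finally, let $v=e_1+\dots+e_L$. Then $|v(\theta)|\le\min(L,\pi/|\theta|)$ for $|\theta|\le\pi$, which gives $\int|v|^2\omega\,d\theta\lesssim L^{1-\gamma}$. The operator $J$ is translation by $\pi$, and $\omega(\theta+\pi)=1/\omega(\theta)$. Since $|v(\theta)|\ge L/2$ for $|\theta|\le1/L$, we obtain $\int|Jv|^2\omega\,d\theta\gtrsim L^{1+\gamma}$.
\end{proof}

For $0\le j\le L$, define
\[
\|v\|_j^2:=|P_jv|^2+\|(I-P_j)v\|_0^2.
\]
Each of these norms, and also the dual norm $\|v\|_*:=\langle B^{-1}v,v\rangle^{1/2}$, has the properties
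\begin{equation}\label{E:basis}
\|P_i\|\lesssim1,\qquad\|e_k\|\lesssim1,\qquad|v_k|\lesssim\|v\|.
\end{equation}
We will use three consequences of \eqref{E:basis}.
\begin{enumerate}[(a)]
\item The operator $\diag(m_k)$ has norm $\lesssim\sum_k|m_k|$ between any two of these norms.
\item If $0\le m_k\le1$ and $\sum_k|m_{k+1}-m_k|\le2$, then $\diag(m_k)$ has norm $\lesssim1$ in each of these norms. This follows from summation by parts.
\item We have $\|v\|_j\approx\|v\|_{j+1}$.
\end{enumerate}

\subsection{A chain of inner products}
Let $r_k:=1-4^{-k}$ and $D:=\diag(r_1,\dots,r_L)$. For integers $t\ge0$, define
\[
G_{-t}:=D^tBD^t+I-D^{2t},\qquad G_t:=\bigl(D^tB^{-1}D^t+I-D^{2t}\bigr)^{-1}.
\]
Both formulas give $G_0=B$. For $t\ge0$ we have
\[
G_{-t-1}-DG_{-t}D=I-D^2=G_{t+1}^{-1}-DG_t^{-1}D.
\]
Consequently,
\begin{equation}\label{E:contractive}
DG_{t+1}D\le G_t\quad\text{for every integer }t.
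\end{equation}
Let $j(t)$ be the number of indices $k\in\{1,\dots,L\}$ for which $4^k\le|t|$.

\begin{lemma}\label{L:equiv}
For every integer $t$, we have $\langle G_tv,v\rangle\approx\|v\|_{j(t)}^2$.
\end{lemma}

\begin{proof}
Let $t\ge0$ and $j=j(t)$. Write $v=v'+v''$, where $v'=P_jv$. We have
\[
\langle G_{-t}v,v\rangle=\|D^tv\|_0^2+\sum_k(1-r_k^{2t})|v_k|^2.
\]
For $k\le j$ we have $r_k^t\le\exp(-4^{j-k})$. This gives
\[
\|D^tv'\|_0\lesssim|v'|,\qquad\sum_{k\le j}(1-r_k^{2t})|v_k|^2\approx|v'|^2.
\]
For $k>j$ we have $t<4^{j+1}$, so $|r_k^{\pm t}-1|\lesssim4^{j-k}$. By (a) and \eqref{E:basis},
\[
\|D^tv''\|_0\approx\|v''\|_0,\qquad\sum_{k>j}(1-r_k^{2t})|v_k|^2\lesssim\|v''\|_0^2.
\]
Also $\|D^tv''\|_0\lesssim\|D^tv\|_0$, because $P_j$ commutes with $D$. These estimates prove the claim for $G_{-t}$.

The argument used only \eqref{E:basis}, so it also applies with $B^{-1}$ in place of $B$. It gives
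\[
\langle G_t^{-1}v,v\rangle\approx|P_jv|^2+\|(I-P_j)v\|_*^2.
\]
Since $\|I-P_j\|\le1+b$, the right-hand side is equivalent to the square of the norm dual to $\|\cdot\|_j$. Passing to dual norms proves the claim for $G_t$.
\end{proof}

\subsection{A contraction with spectrum on concentric circles}
Let $n:=16^L$. Let $\HH$ be the space of sequences $(x_t)_{t=-n}^n$ in $\CC^L$, with the norm
\[
\|x\|^2:=\sum_{t=-n}^n\langle G_tx_t,x_t\rangle.
\]
Reading indices modulo $2n+1$, define
\[
(Ax)_{t+1}:=Dx_t.
\]
We let $P_j$ and $J$ act on each entry $x_t$. They commute with $A$. The spectrum of $A$ consists of the numbers $r_k\zeta$ with $\zeta^{2n+1}=1$, so it is contained in
\[
E:=\bigcup_{k=1}^L\{z:|z|=r_k\}.
\]

We claim that $A$ is a contraction. In view of \eqref{E:contractive}, it remains to check that $DG_{-n}D\le G_n$. By Lemma~\ref{L:basis}, we have $B\le LI$ and $B^{-1}\le4b^2LI$. Since $b\le L$, both $G_{-n}$ and $G_n^{-1}$ are at most $(1+\eta)I$, where
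\[
\eta:=4L^3\exp(-2\cdot4^L)\le4^{-L}.
\]
Thus $r_L(1+\eta)\le1$, and
\[
DG_{-n}D\le r_L^2(1+\eta)I\le(1+\eta)^{-1}I\le G_n.
\]

\begin{lemma}\label{L:KreissExample}
For this operator, $\kappa(E)\lesssim1$.
\end{lemma}

\begin{proof}
We first show that, for all integers $u\ge0$,
\begin{equation}\label{E:powers}
\|A^uP_j\|\lesssim r_j^u\quad(j\ge1),\qquad\|A^{-u}(I-P_j)\|\lesssim r_{j+1}^{-u}\quad(j<L).
\end{equation}
Let $M=\diag(m_k)$ be either $r_j^{-u}D^uP_j$ or $r_{j+1}^uD^{-u}(I-P_j)$. By Lemma~\ref{L:equiv}, it suffices to bound $M$ from $\|\cdot\|_{j(t)}$ to $\|\cdot\|_{j(t')}$ whenever $|t|$ and $|t'|$ differ by at most $u$. Put $i:=j(u)$, and split
\[
M=MP_i+M(I-P_i).
\]

For $k<l$ we have $r_k/r_l\le\exp(-\frac34\,4^{-k})$. For the first choice of $M$, this gives
\[
m_k\le\exp\bigl(-\tfrac34\,4^{i-k}\bigr),\quad k\le i,\ k\ne j.
\]
For the second choice, it gives
\[
m_k\le\exp\bigl(-\tfrac34\,4^{i-j-1}\bigr),\quad j+2\le k\le i.
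\]
In both cases $\sum_{k\le i}m_k\lesssim1$, so $MP_i$ is bounded by (a).

By (b), the operator $M(I-P_i)$ is bounded in $\|\cdot\|_{j(t)}$. On its range, the norm $\|\cdot\|_l$ coincides with $\|\cdot\|_{\max(l,i)}$, for each $l$. The numbers $\max(j(t),i)$ and $\max(j(t'),i)$ differ by at most $1$. Indeed, if $|t|$ and $u$ are less than $4^{l+1}$, then $|t'|<4^{l+2}$, and the same holds with $t$ and $t'$ exchanged. So (c) completes the proof of \eqref{E:powers}.

If $r_j<|z|<r_{j+1}$, then
\[
R(z)=\sum_{u\ge0}z^{-u-1}A^uP_j-\sum_{u\ge1}z^{u-1}A^{-u}(I-P_j).
\]
By \eqref{E:powers},
\[
\|R(z)\|\lesssim\frac1{|z|-r_j}+\frac1{r_{j+1}-|z|}\le\frac2{\dist(z,E)}.
\]
If $|z|<r_1$ or $|z|>r_L$, then the same formula holds with $j=0$ or $j=L$, and only one of the two sums is present.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(i) and of the final assertion]
The eigenvalues of $A$ are not collinear, so we may take $\Omega=W(A)$. Since $A$ is a contraction, $\delta(z)\le1-|z|$. Hence $E_{1/2}$ lies in the union of the pairwise disjoint annuli
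\[
\bigl\{z:\tfrac23\,4^{-k}\le1-|z|\le2\cdot4^{-k}\bigr\},\quad1\le k\le L.
\]
Let $f=(-1)^k$ near the $k$th annulus. Then $f(A)=J$. Testing on sequences supported at $t=0$, and using Lemma~\ref{L:basis}, we obtain
\[
K(E_{1/2})\gtrsim L^\gamma.
\]

The dimension of $\HH$ is $L(2\cdot16^L+1)$. Given a large $N$, take the largest $L$ for which this is at most $N$. Then $L$ is comparable to $\log N$. If necessary, add an orthogonal summand $r_1I$ to reach order $N$, which preserves all the estimates above. Together with Lemma~\ref{L:KreissExample}, this proves (i).

For the final assertion, choose $\gamma=1-1/\log L$. Then $b=\log L$ and $L^\gamma=L/e$, and all the implied constants are bounded by a fixed power of $\log L$.
\end{proof}

\subsection{A lattice of eigenvalues}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(ii)]
Give $\CC^L\otimes\CC^L$ the Hilbert tensor product of two copies of $\|\cdot\|_0$, and define
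\[
A(e_k\otimes e_l):=(k+il)\,e_k\otimes e_l,\qquad E:=\sigma(A).
\]
Summation by parts gives $\|A\|\le4bL$.

Let $z\notin E$ and $d:=\dist(z,E)$. Put $m_{k,l}:=(z-k-il)^{-1}$ for $1\le k,l\le L$, and $m_{k,l}:=0$ if $k$ or $l$ equals $L+1$. Then
\[
R(z)=\sum_{k,l=1}^L\bigl(m_{k,l}-m_{k+1,l}-m_{k,l+1}+m_{k+1,l+1}\bigr)\,P_k\otimes P_l.
\]
Write $\rho:=|z-k-il|$. There are boundedly many terms with $\rho<3$, and each has a coefficient of modulus at most $4/d$. For $\rho\ge3$, the coefficient is $O(\rho^{-3})$ if $k,l<L$, it is $O(\rho^{-2})$ if exactly one index equals $L$, and it is $O(\rho^{-1})$ if both do. Since $\rho\ge d$ always, the moduli of the coefficients have sum $O(1/d)$. As $\|P_k\otimes P_l\|\le b^2$, we conclude that $\kappa(E)\lesssim1$.

Given a small $\epsilon$, let $L$ be the integer part of $1/(12b\epsilon)$. The order of $A$ is $L^2\le\epsilon^{-2}$. For $\Omega=W(A)$ we have $\delta\le\|A\|$, so $E_\epsilon$ lies in the disjoint disks of radius $1/3$ about the eigenvalues. Let $f=(-1)^{k+l}$ near the disk about $k+il$. Then $f(A)=J\otimes J$, and
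\[
K(E_\epsilon)\ge\|J\|^2\gtrsim L^{2\gamma}\gtrsim\epsilon^{-2\gamma}.\qedhere
\]
\end{proof}

\section{Applications}\label{S:appl}

\subsection{Matrices with the same pseudospectra}
By \cite{Ra07}, resolvent norms do not determine the norms of powers of a matrix, even approximately. They do determine its spectral sets, in the following sense.

\begin{corollary}\label{C:same}
Let $A$ and $A'$ be $N\times N$ matrices with $\|(z-A')^{-1}\|\le\|(z-A)^{-1}\|$ for all $z\in\CC$, the norms being infinite on the respective spectra. If $E$ is a $K$-spectral set for $A$, and $0<\epsilon\le1$, then
\[
\|F(A')\|\le C\,K\,\epsilon^{-2}\log(4N)\,\|F\|_{E_\epsilon}
\]
for every matrix-valued function $F$ holomorphic near $E_\epsilon$.
\end{corollary}

\begin{proof}
A closed half-plane contains the numerical range of a matrix precisely when, at each point outside it, the resolvent norm is at most the reciprocal of the distance to it. Hence $W(A')\subset W(A)\subset\Omega$. Also $\sigma(A')\subset E$, and by \eqref{E:trivial} the Kreiss constant of $E$ for $A'$ is at most $K$. Apply Theorem~\ref{T:Kreiss} to $A'$.
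\end{proof}

The case $A'=A$ passes from scalar to complete bounds at the cost of a factor $\log N$. For the disk, a result of this kind, with no enlargement of the set, is due to Bourgain \cite{Bo86}. Corollary~\ref{C:same} applies to sets of any connectivity.

\subsection{Conditioning of eigenvectors}
If $A=SDS^{-1}$ with $D$ normal, then $\kappa(\sigma(A))\le\|S\|\|S^{-1}\|$. Estimating the spectral projections one at a time gives a converse with a factor of order $N$. If the eigenvalues are separated in the hyperbolic metric, then a logarithm suffices.

\begin{corollary}
Let $0<\eta\le1$. Suppose that $\kappa(\sigma(A))<\infty$, and that
\[
|\lambda-\mu|\ge\eta\max\{\delta(\lambda),\delta(\mu)\}
\]
for any two distinct eigenvalues $\lambda$ and $\mu$. Then there is an invertible matrix $S$ such that $S^{-1}AS$ is diagonal and
\[
\|S\|\|S^{-1}\|\le16\,C\,\eta^{-2}\,\kappa(\sigma(A))\log(4N).
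\]
\end{corollary}

\begin{proof}
Take $E=\sigma(A)$ and $\epsilon=\eta/4$. If $|z-\lambda|\le\epsilon\delta(z)$, then $|z-\lambda|\le\eta\delta(\lambda)/3$. So $E_\epsilon$ is a disjoint union of compact sets, one for each eigenvalue. The functions which are constant near each of these sets form a finite-dimensional commutative $C^*$-algebra. On this algebra, $f\mapsto f(A)$ is a unital homomorphism of completely bounded norm at most $\Kcb(E_\epsilon)$.

By the similarity theorem of Haagerup and Paulsen \cite[Chapter 9]{Pa02}, a unital homomorphism of a $C^*$-algebra with completely bounded norm $K$ becomes a $*$-homomorphism under a similarity of condition number $K$. This similarity makes the spectral projections of $A$ orthogonal. The poles of $R$ are simple, because $\kappa(\sigma(A))$ is finite, so the resulting matrix is normal. We diagonalize it by a unitary matrix, and bound $\Kcb(E_\epsilon)$ by Theorem~\ref{T:Kreiss}.
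\end{proof}

\end{document}
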